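# Nonsmooth data error estimates for the basis-update and Galerkin low-rank integrator on stiff problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove error bounds for the rank-adaptive basis-update and Galerkin (BUG) integrator applied to parabolic matrix differential equations. The integrator is left unchanged. The bounds are independent of the stiffness and of small singular values, and they are stated in terms of the data. For initial values with $2\gamma$ derivatives, $\frac12\le\gamma\le1$, the order is $\gamma$, up to a logarithm at $\gamma=1$. Examples show that this order is sharp and that uniform convergence fails for $\gamma<\frac12$. As an application, we obtain the same orders when the substeps are solved by the implicit Euler method.

## 1. Introduction

Dynamical low-rank approximation [12] integrates large matrix differential equations in factorized form. A standard method for this purpose is the rank-adaptive BUG integrator of Ceruti, Kusch and Lubich [4], which builds on [6]. All its substeps run forward in time, which makes it attractive for diffusion problems [1, 16]. Its error bound [4, Theorem 2], like the earlier bound for projector splitting [11], is independent of small singular values. Bounds of this kind are also known for higher order variants [3, 8, 14, 18]. They contain, however, the Lipschitz constant of the whole right-hand side, and so they become void for a parabolic equation as the spatial mesh is refined. This gap is pointed out in [1, 2], and an error bound for BUG integrators in the stiff regime is described as open in [8]. Stiff problems have instead been analysed for other methods, such as low-rank splittings [15, 17], projected exponential methods [2] and step-and-truncate schemes [9].

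In this paper, we study the integrator of [4] for the problem
$$X'=AX+f(t,X),\qquad AX=A_1X+XA_2,\qquad X(0)=X_0, \tag{1.1}$$
where $A_1,A_2$ are symmetric, negative semidefinite and of arbitrary norm. Let $\tau$ be the step size, $\vartheta$ the truncation tolerance, $r$ a bound for the ranks, and $\varepsilon$ the usual bound for the normal component of $f$. If $(I-A)^\gamma Y_0$ is bounded and $\frac12\le\gamma<1$, we show that the approximations $Y_n$ satisfy
$$\|Y_n-X(t_n)\|\le C\big(\|Y_0-X_0\|+\varepsilon+n\vartheta+r\tau+\tau^\gamma\big). \tag{1.2}$$
For $\gamma=1$ the last term becomes $\tau(1+|\log\tau|)^{1/2}$, and the logarithm disappears under a compatibility condition. The constant depends neither on $A_1,A_2$ nor on singular values. No CFL condition is needed, and $f$ need not satisfy any boundary condition.

Our starting point is the nonsmooth data analysis of exponential integrators by Huang, Ostermann and Zhong [10]. Following [13], they separate the homogeneous part of the solution, which their methods propagate exactly. They also show that splitting $\varphi_k(\tau(A_1+A_2))$ into one-dimensional factors causes an error that is controlled by the regularity of the nonlinearity in just one direction [10, Lemma 6.1]. Both ideas can be used here. For $f=0$ the updated bases contain $\mathrm e^{\tau A}Y_n$ exactly. Moreover, a nearly tangential $f$ is, up to a small remainder, a sum of two terms, each of which inherits the regularity of $Y_n$ in one direction.

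A further argument is needed because the Galerkin step can move errors from high to low frequencies. Parabolic smoothing must therefore be proved for the numerical solution itself. We show that the defect of one step is at most $9/10$ of the rough part of the velocity, up to small terms. Since this factor is less than one, a weighted summation closes the estimate.

Section 2 contains the assumptions and the method. Section 3 treats one step for a linear problem, and Section 4 proves the global bound. Section 5 shows by examples that the result is sharp. Section 6 applies the analysis to implicit Euler substeps.

## 2. Analytical framework

We equip $\mathbb H=\mathbb R^{m_1\times m_2}$ with the Frobenius inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$.

**Assumption 2.1.** *The matrices $A_1,A_2$ are symmetric and negative semidefinite. For all $s,t\in[0,T]$ and $Y,Z\in\mathbb H$,*
$$\|f(t,Y)\|\le\ell,\qquad \|f(t,Y)-f(s,Z)\|\le\ell\,(|t-s|+\|Y-Z\|).$$

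We call $Z\mapsto BZ$ a *left* operator and $Z\mapsto ZB$ a *right* operator. Left operators commute with right operators. Let $t_n=n\tau$. Given $Y_n$, let $P$ be the left orthogonal projection onto its column space and $Q$ the right orthogonal projection onto its row space. Left operators preserve $\operatorname{ran}Q$, and right operators preserve $\operatorname{ran}P$.

For a subspace $\mathcal W\ni Y_n$ with orthogonal projection $\Pi_{\mathcal W}$, the *substep on $\mathcal W$* returns $Z(t_{n+1})$, where
$$Z'=\Pi_{\mathcal W}\big(AZ+f(t,Z)\big),\qquad Z(t_n)=Y_n. \tag{2.1}$$
One step of the BUG integrator [4] then reads as follows.

1. The substeps on $\operatorname{ran}Q$ and $\operatorname{ran}P$ (the K-step and the L-step) give $Y_K$ and $Y_L$.
2. Let $\mathcal U$ be spanned by the columns of $Y_n,Y_K$, and $\mathcal V$ by the rows of $Y_n,Y_L$. Let $\mathcal S$ be the space of matrices with columns in $\mathcal U$ and rows in $\mathcal V$. The substep on $\mathcal S$ (the S-step) gives $\widehat Y$.
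3. $Y_{n+1}$ is a truncated singular value decomposition of $\widehat Y$ with $\|\widehat Y-Y_{n+1}\|\le\vartheta$.

Our upper bounds also hold for larger spaces $\mathcal U,\mathcal V$. They hold as well if $f(t,Z)$ is replaced by $f(t_n,Y_n)$ in (2.1), that is, for exponential Euler substeps.

**Assumption 2.2.** *For each step $n$ under consideration there are matrices $B_{n1},B_{n2}$ of spectral norm at most $\beta$ such that*
$$\|f(t_n,Y_n)-B_{n1}Y_n-Y_nB_{n2}\|\le\varepsilon .$$

The hypothesis used in [4, 6, 11] is that the normal component $(I-P_Z)(I-Q_Z)f(t,Z)$ is small for all nearby $Z$ of the current rank, where $P_Z,Q_Z$ are the projections belonging to $Z$. It implies Assumption 2.2 with a constant $\beta$ that does not involve singular values.

**Lemma 2.1.** *Let $Y$ have rank $r\le\frac12\min\{m_1,m_2\}$. Suppose that the normal component of $f(t,Z)$ has norm at most $\varepsilon_0$ for all $Z$ of rank $r$ with $\|Z-Y\|<\delta$. Then $\|f(t,Y)-B_1Y-YB_2\|\le3\varepsilon_0$ for some $B_1,B_2$ of spectral norm at most $3r\ell\max\{1,1/\delta\}$.*

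*Proof.* Let $Y=\sum_{i\le r}\sigma_iu_iv_i^\top$ be the singular value decomposition, let $\sigma_{r+1}=0$, and let $Y^{(j)}$ be the sum of the first $j$ terms. Let $\Pi_j$ be the normal projection at $Y^{(j)}$. Put $f=f(t,Y)$ and $k=\sqrt r\,\ell\max\{1,1/\delta\}$. We claim that
$$\|\Pi_jf\|\le2\varepsilon_0+k\sigma_{j+1},\qquad 0\le j\le r. \tag{2.2}$$
If $\sqrt r\sigma_{j+1}\ge\delta$, this follows from $\|f\|\le\ell$. Otherwise $\|Y-Y^{(j)}\|\le\sqrt r\sigma_{j+1}<\delta$.

In that case, complete $u_1,\dots,u_j$ and $v_1,\dots,v_j$ to orthonormal bases, and select $r-j$ of the new vectors at random on each side. Adding a small multiple of $r-j$ dyads of these vectors to $Y^{(j)}$ gives an admissible $Z$. Let the multiple tend to zero. Then the entries of $\Pi_jf(t,Y^{(j)})$ outside the selected rows and columns have Euclidean norm at most $\varepsilon_0$. Each entry lies outside with probability at least $\frac14$. Hence $\|\Pi_jf(t,Y^{(j)})\|\le2\varepsilon_0$, and Lipschitz continuity gives (2.2).

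Let $J$ be the least index with $k\sigma_{J+1}\le\varepsilon_0$. Then $\|\Pi_Jf\|\le3\varepsilon_0$. For $j<J$ we have $(\Pi_j-\Pi_{j+1})f=a_jv_{j+1}^\top+u_{j+1}b_j^\top$ with $\|a_j\|,\|b_j\|\le\|\Pi_jf\|\le3k\sigma_{j+1}$. The matrices
$$B_1=\sum_{j<J}\sigma_{j+1}^{-1}a_ju_{j+1}^\top,\qquad B_2=\sum_{j<J}\sigma_{j+1}^{-1}v_{j+1}b_j^\top$$
satisfy $f=B_1Y+YB_2+\Pi_Jf$, and their Frobenius norms are at most $3k\sqrt r$. ∎

We use the scaled operators
$$LZ=-\tau A_1Z,\qquad MZ=-\tau ZA_2,\qquad H=L+M,\qquad R=(I+H)^{-1},$$
and the norms
$$\|Z\|_e=\|(I+H)^{1/2}Z\|\ \le\ \|Z\|_\times=\|(I+L)^{1/2}(I+M)^{1/2}Z\|.$$
The spectral variables of $L$, $M$, $H$ are denoted by $\lambda$, $\mu$, $x=\lambda+\mu$. A function $m(\lambda,\mu)$ is identified with the operator $m(L,M)$. For $x\ge0$ let
$$\nu(x)=\frac{x}{\sqrt{1+x}},\qquad \varphi(x)=\int_0^1\mathrm e^{-\xi x}\,\mathrm d\xi,\qquad \psi(x)=(1+x)\varphi(x)-1=\frac1x\int_0^x\xi\mathrm e^{-\xi}\,\mathrm d\xi .$$
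The function $\nu$ is increasing, and
$$\begin{gathered}\sqrt{1+x}\,\min\{1,x\}\le2\nu(x),\qquad \sqrt{1+x}\,\mathrm e^{-x}\le1,\\ |\varphi'(x)|\le\varphi(x)\le\frac2{1+x},\qquad 0\le\psi(x)\le\min\Big\{\frac x2,\frac1{\mathrm e},\frac1x\Big\}.\end{gathered} \tag{2.3}$$

Let $H_{\mathcal W}=\Pi_{\mathcal W}H\Pi_{\mathcal W}$, considered on $\mathcal W$. Then
$$\|(I+H_{\mathcal W})^{-1/2}\Pi_{\mathcal W}(I+H)^{1/2}\|\le1,\qquad \|\nu(H_{\mathcal W})Z\|\le\|\nu(H)Z\|\quad(Z\in\mathcal W). \tag{2.4}$$
Indeed, the first operator times its adjoint is the identity on $\mathcal W$, and the second bound follows by applying it to $\nu(H)Z$. The same bounds hold for $L_P=PLP$ and $M_Q=QMQ$. Finally, $G_{\mathcal W}$ denotes the $\|\cdot\|_e$-orthogonal projection onto $\mathcal W$. It satisfies $G_{\mathcal W}R=(I+H_{\mathcal W})^{-1}\Pi_{\mathcal W}$.

## 3. Linear problem

We first analyse one step $Y\mapsto Y^+$ for a linear problem. With time scaled by $\tau$, it reads
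$$Z'=-HZ+g+h(t),\quad 0\le t\le1,\qquad Z(0)=Y. \tag{3.1}$$
Here $g=g_1+g_2+g_3$ with $g_1=B_1Y$ and $g_2=B_2Y$, where $B_1$ is a left operator and $B_2$ a right operator, both of norm at most $b\le1$. The perturbation $h$ may be different in each substep.

For a parameter $a\in(0,1]$ put $\omega(x)=\min\{1,x/a\}$, and define
$$F=g-HY,\qquad \Delta=RF,\qquad z=R^{1/2}F,\qquad d=\|\omega(H)z\|=\|\omega(H)\Delta\|_e .$$
Thus $F$ is the scaled velocity, and $d$ measures its rough part. All small terms are collected in a number $\rho$ with
$$b\,(\|z\|+\|g\|)+\|g_3\|+\sup_t\|h(t)\|+\vartheta\le\rho .$$
In this section $C$ denotes absolute constants.

By variation of constants, the substep on $\mathcal W$ returns
$$Y+\varphi(H_{\mathcal W})\Pi_{\mathcal W}F+p,\qquad \|p\|_e\le\rho\int_0^1(1+\xi^{-1/2})\,\mathrm d\xi=3\rho. \tag{3.2}$$

Three estimates will be used repeatedly. First, $\|\nu(H)Y\|=\|R^{1/2}(g-F)\|\le\|g\|+\|z\|$. Hence $g_1$ and $g_2$ are each regular in one direction:
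$$\|\nu(M)g_1\|\le\rho,\qquad \|\nu(L)g_2\|\le\rho. \tag{3.3}$$
Second, (2.3) gives $|\varphi(\lambda+\mu)-\varphi(\lambda)|\le2\min\{1,\mu\}/(1+\lambda)$, so that
$$\sqrt{(1+\lambda)(1+\mu)}\;|\varphi(\lambda+\mu)-\varphi(\lambda)|\le4\nu(\mu). \tag{3.4}$$
This is our version of the splitting estimate of [10]. Third,
$$\|mF\|\le d\qquad\text{if}\quad |m|\le\min\{1,x\}(1+x)^{-1/2}. \tag{3.5}$$
All statements remain true when the two directions are interchanged.

**Lemma 3.1.** *The following estimates hold.*

(a) $\|\nu(L)M(I+M)^{-1}Y\|\le C(d+\rho)$.

(b) $\nu(M)Y=Z_1+Z_2$ *with* $Z_1,Z_2\in\operatorname{ran}P$ *and* $\|\nu(L)Z_1\|+\|Z_2\|\le C(d+\rho)$.

*Proof.* Quotients by $x$ are set to zero at $x=0$. We have $HY=g_1+g_2+g_3-F$.

(a) The expression equals $\|mHY\|$ with $m=\nu(\lambda)\mu/((1+\mu)x)$. This function is bounded by each of $\nu(\mu)$, $\nu(\lambda)$ and $1$. It also satisfies the condition in (3.5), because $\nu(\lambda)/x\le(1+x)^{-1/2}$. Now apply (3.3) and (3.5).

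(b) Let $k=\mu(1+\mu)^{-3/2}$, so that $\nu(\mu)=k+k\mu$. Put $Z_1=k(Y+g_2)$ and $Z_2=k(MY-g_2)$. Both arise from $Y$ by right operators, and thus lie in $\operatorname{ran}P$. The bound for $Z_1$ follows from (a) and (3.3). Further,
$$Z_2=\frac{k\mu}x\,(g_1+g_3-F)-\frac{k\lambda}x\,g_2 .$$
The function $k\mu/x$ is bounded by $\nu(\mu)$ and by $1$, and it satisfies the condition in (3.5). Moreover $k\lambda/x\le\min\{1,\lambda\}\le2\nu(\lambda)$. So (3.3) and (3.5) apply again. ∎

The next lemma shows that $\mathcal S$ nearly contains the exact solution of (3.1) with $h=0$, which is
$$W=\mathrm e^{-H}Y+\varphi(H)g=Y+\Delta+\psi(H)\Delta .$$

**Lemma 3.2.** *For every $\eta>0$ there is a constant $C_\eta$ such that $\inf_{Z\in\mathcal S}\|W-Z\|_\times\le\eta d+C_\eta\rho$.*

*Proof.* Let $[Z]$ denote the $\|\cdot\|_\times$-distance from $Z$ to the matrices with columns in $\mathcal U$. The $\|\cdot\|_\times$-orthogonal projection onto these matrices is a left operator. The one onto the matrices with rows in $\mathcal V$ is a right operator. The two commute, and their product maps into $\mathcal S$. By symmetry, it therefore suffices to bound $[W]$.

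By (3.2), the K-step gives
$$Y_K=\mathrm e^{-L-M_Q}Y+\varphi(L+M_Q)Qg+p .$$
For $\Lambda\ge1$, let $\chi\le Q$ be the spectral projection of $M_Q$ for $[0,\Lambda]$. The right operator $S=\mathrm e^{-M}\mathrm e^{M_Q}\chi$ satisfies
$$\|SZ\|_\times\le\mathrm e^\Lambda\|(I+L)^{1/2}Z\|. \tag{3.6}$$
The columns of $SY_K$ lie in $\mathcal U$, and
$$W-SY_K=\mathrm e^{-H}(Q-\chi)Y+\mathcal Tg-Sp,\qquad \mathcal T=\varphi(H)-S\varphi(L+M_Q)Q .$$
By (3.6) and (2.3), $\|Sp\|_\times+\|\mathcal Tg_3\|_\times\le C\mathrm e^\Lambda\rho$. Three terms remain.

*The homogeneous term.* We write $(Q-\chi)Y=J\nu(M)Y$ with the right operator $J=(Q-\chi)M_Q^{-1}Q(I+M)^{1/2}$, where the inverse is taken on the range of $Q-\chi$. By (2.4), $\|J\|\le1/\nu(\Lambda)$. Take $Z_1,Z_2$ from Lemma 3.1. Since $\mathrm e^{-M}JZ_1\in\operatorname{ran}P$, we obtain
$$[\mathrm e^{-H}(Q-\chi)Y]\le\|(I-\mathrm e^{-L})\mathrm e^{-M}JZ_1\|_\times+\|\mathrm e^{-H}JZ_2\|_\times\le\frac{2\|\nu(L)Z_1\|+\|Z_2\|}{\nu(\Lambda)}\le\frac{C(d+\rho)}{\nu(\Lambda)} .$$

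*The term with $g_1$.* Since $g_1\in\operatorname{ran}Q$,
$$\mathcal Tg_1=(\varphi(H)-\varphi(L))g_1+(I-S)\varphi(L)g_1+S(\varphi(L)-\varphi(L+M_Q))g_1 .$$
The first and third terms are estimated with (3.4) and (3.6). For the second we use that, on $\operatorname{ran}Q$,
$$I-S=(I-\mathrm e^{-M})+\mathrm e^{-M}(Q-\mathrm e^{M_Q}\chi),\qquad |1-\mathrm e^\mu\mathbf 1_{\mu\le\Lambda}|\le\mathrm e^\Lambda\min\{1,\mu\}.$$
Together with (2.3), (2.4) and (3.3), this gives
$$\|\mathcal Tg_1\|_\times\le C\mathrm e^\Lambda\big(\|\nu(M)g_1\|+\|\nu(M_Q)g_1\|\big)\le C\mathrm e^\Lambda\rho .$$

*The term with $g_2$.* Both $\varphi(M)g_2$ and $S\varphi(M_Q)Qg_2$ lie in $\operatorname{ran}P$. Using (3.4) with the directions interchanged, we get
$$[\mathcal Tg_2]\le\|(\varphi(H)-\varphi(M))g_2\|_\times+\|S(\varphi(L+M_Q)-\varphi(M_Q))Qg_2\|_\times\le C\mathrm e^\Lambda\|\nu(L)g_2\|\le C\mathrm e^\Lambda\rho .$$

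Altogether, $[W]\le Cd/\nu(\Lambda)+C\mathrm e^\Lambda\rho$. The claim follows by taking $\Lambda$ large. ∎

The truncation error is small in the Frobenius norm, but we need to control it in $\|\cdot\|_e$.

**Lemma 3.3.** *Let $v=G_{\mathcal S}\Delta$, and suppose that $\widehat Y=Y+v+w+p$ with $w,p\in\mathcal S$ and*
$$\|v-\Delta\|_e+\|(I+H_{\mathcal S})w\|\le C(d+\rho),\qquad \|p\|_e\le C\rho .$$
*Then $\|\widehat Y-Y^+\|_e\le\eta d+C_\eta\rho$ for every $\eta>0$.*

*Proof.* Let $E=\widehat Y-Y^+$, and let $\Pi$ be the normal projection at $Y^+$. Then $E\in\mathcal S$, $\Pi E=E$ and $\|E\|\le\rho$. The projection $\Pi$ annihilates the image of $Y^+$ under any left operator and under any right operator. In particular, $((I+H)Y^+,E)=0$. Since $((I+H)v,E)=(F,E)$, it follows that
$$\begin{aligned}\|E\|_e^2&=((I+H)\widehat Y,E)=(Y+g,E)+((I+H_{\mathcal S})w,E)+((I+H)p,E)\\&\le\rho\,\|\Pi(Y+g)\|+C\rho(d+\rho)+C\rho\|E\|_e .\end{aligned}$$
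By Young's inequality, it suffices to show $\|\Pi(Y+g)\|\le C(d+\rho)$.

Put $V=Y+\Delta=R(Y+g)$. The hypotheses give $\|V-Y^+\|\le C(d+\rho)$. As $d,\|\Delta\|\le\|z\|$, they also give $b\|Y-Y^+\|\le C\rho$. We have
$$Y+g=V+HRV-HR\Delta+HRg .$$
Here $\|\Pi V\|\le\|V-Y^+\|$ and $\|HR\Delta\|\le d$.

For the term $HRV$ we write
$$\frac x{1+x}=\frac\lambda{1+\lambda}+\frac\mu{1+\mu}-m,\qquad 0\le m\le\frac{2\lambda\mu}{(1+\lambda)(1+\mu)} .$$
The first two summands are a left and a right operator. After applying $\Pi$, we may therefore replace $V$ by $V-Y^+$ in them. Moreover, $\|mV\|\le\|mY\|+\|m\Delta\|\le C(d+\rho)$ by Lemma 3.1(a).

Finally, $0\le\frac x{1+x}-\frac\lambda{1+\lambda}\le\nu(\mu)$, and so
$$\|\Pi HRg_1\|\le\|\Pi L(I+L)^{-1}B_1(Y-Y^+)\|+\|\nu(M)g_1\|\le C\rho .$$
The term with $g_2$ is treated in the same way, and $\|HRg_3\|\le\rho$. ∎

We can now bound the defect of a complete step.

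**Theorem 3.1.** *For $a=1/100$, one step of the BUG integrator for (3.1) satisfies*
$$Y^+=Y+\Delta+\zeta,\qquad \|\zeta\|_e\le\tfrac9{10}\,d+C\rho .$$

*Proof.* Let $v=G_{\mathcal S}\Delta$ and $w=\psi(H_{\mathcal S})v$. By (3.2), $\widehat Y=Y+v+w+p$. Since $\psi\le\omega/\mathrm e$ and $Y\in\mathcal S$, Lemma 3.2 with $\eta=0.01$ yields
$$\|v-\Delta\|_e\le\|\psi(H)\Delta\|_e+\inf_{Z\in\mathcal S}\|W-Z\|_e\le0.38\,d+C\rho. \tag{3.7}$$
Consequently $\|\omega(H)v\|_e\le1.38\,d+C\rho$.

To estimate $w$, let $k(x)=\sqrt{1+x}\,\psi(x)/x$. Then $\|w\|_e=\|k(H_{\mathcal S})\Pi_{\mathcal S}Hv\|$. By (2.3),
$$k\le1,\qquad xk^2=\psi^2+\psi^2/x\le\mathrm e^{-2}+(2\mathrm e)^{-1}<0.57^2 .$$
The operator $\Pi_{\mathcal S}H^{1/2}$ times its adjoint is $H_{\mathcal S}$. Hence $\|k(H_{\mathcal S})\Pi_{\mathcal S}H^{1/2}\|\le0.57$. Split $v=v'+v''$ into the spectral parts of $H$ with $x\le a$ and $x>a$. Then
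$$\|w\|_e\le\|Hv'\|+0.57\,\|H^{1/2}v''\|\le0.58\,\|\omega(H)v\|_e\le0.801\,d+C\rho. \tag{3.8}$$

The matrices $v-\Delta$ and $w\in\mathcal S$ are $\|\cdot\|_e$-orthogonal, and $0.38^2+0.801^2<0.89^2$. Thus (3.7) and (3.8) give
$$\|\widehat Y-Y-\Delta\|_e\le0.89\,d+C\rho .$$
Further, $(1+x)\psi\le4\nu$ by (2.3). Using (2.4), we obtain
$$\|(I+H_{\mathcal S})w\|\le4\|\nu(H)v\|\le4\|\omega(H)v\|_e\le C(d+\rho).$$
Lemma 3.3 with $\eta=0.01$ completes the proof. ∎

## 4. Semilinear problem

We return to (1.1). Our condition on the data is
$$\|Y_0\|+\|(I-A)^{\gamma-1}\big(AY_0+f(0,Y_0)\big)\|\le\Gamma\qquad\text{for some }\gamma\in[\tfrac12,\tfrac32]. \tag{4.1}$$
For $\gamma\le1$, it amounts to a bound for $\|(I-A)^\gamma Y_0\|$. For $\gamma>1$, it is a compatibility condition. We set
$$\Theta_\gamma(\tau)=\begin{cases}\tau^\gamma,&\gamma<1,\\ \tau(1+|\log\tau|)^{1/2},&\gamma=1,\\ \tau,&\gamma>1.\end{cases}$$

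Throughout this section, $t_N\le T$, Assumption 2.1 and (4.1) hold, and Assumption 2.2 holds for $n<N$. We suppose that $(1+\beta)\tau\le c_0$, where $c_0\le1$ is sufficiently small and depends only on $\ell$. Constants $C$ may depend on $\ell,T,\gamma,\Gamma$, and on nothing else.

Let $F_n,\Delta_n,z_n,d_n$ be the quantities of Section 3 for $Y=Y_n$ and $g=\tau f(t_n,Y_n)$. Put
$$\rho_n=(1+\beta)\tau(\|z_n\|+\tau)+\tau\varepsilon+\vartheta,\qquad \mathcal E=(1+\beta)\tau+\varepsilon+N\vartheta .$$

**Lemma 4.1.** *With $q=9/10$,*
$$Y_{n+1}=Y_n+\Delta_n+\zeta_n,\qquad \|\zeta_n\|_e\le q\,d_n+C\rho_n. \tag{4.2}$$
*The solution $\widetilde X$ of the differential equation in (1.1) with $\widetilde X(t_n)=Y_n$ satisfies*
$$\|Y_{n+1}-\widetilde X(t_{n+1})\|\le C(d_n+\rho_n). \tag{4.3}$$
*Both constants depend only on $\ell$.*

*Proof.* In scaled time, a substep (2.1) is a substep for (3.1) with $h(t)=\tau f(t_n+t\tau,Z(t))-g$. By (2.3) and (2.4),
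$$\|Z(t)-Y_n\|\le\|t\varphi(tH_{\mathcal W})\Pi_{\mathcal W}F_n\|+\sup\|h\|\le2\|z_n\|+\sup\|h\| .$$
Therefore $\sup\|h\|\le\tau\ell(\tau+2\|z_n\|+\sup\|h\|)$. For $\tau\ell\le\frac12$ this gives $\sup\|h\|\le C\tau(\tau+\|z_n\|)$. Theorem 3.1 thus applies with $b=\tau\beta$ and $\rho=C\rho_n$, which proves (4.2).

For $\mathcal W=\mathbb H$, formula (3.2) gives $\widetilde X(t_{n+1})=Y_n+\Delta_n+\psi(H)\Delta_n+p$. Since $\psi\le\omega$, we obtain (4.3). ∎

The rest of this section uses only (4.2) and (4.3), with some fixed $q<1$ and $a\in(0,1]$. We begin with an energy estimate.

**Lemma 4.2.** *We have $N\sum_{n<N}\rho_n^2\le C\mathcal E^2$.*

*Proof.* Let $D=Y_{n+1}-Y_n=\Delta_n+\zeta_n$. From $HY_n=g-(I+H)\Delta_n$ we get
$$\begin{aligned}(HY_{n+1},Y_{n+1})-(HY_n,Y_n)&\le2(g,D)-2((I+H)\Delta_n,D)+\|D\|_e^2\\&=2(g,D)-\|z_n\|^2+\|\zeta_n\|_e^2 .\end{aligned}$$
Now $d_n\le\|z_n\|$, $\|g\|\le\tau\ell$ and $\|D\|\le2\|z_n\|+C\rho_n$. By (4.2), the right-hand side is therefore at most
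$$-\tfrac12(1-q^2)\|z_n\|^2+C(\tau^2+\rho_n^2).$$
For small $c_0$, the part of $\rho_n^2$ that contains $\|z_n\|^2$ can be absorbed. Condition (4.1) implies $(HY_0,Y_0)\le C\tau$, since $\gamma\ge\frac12$. Summation gives
$$\sum_{n<N}\|z_n\|^2\le C\tau+CN(\tau\varepsilon+\vartheta)^2 .$$
We insert this into the definition of $\rho_n$ and use $N\tau\le T$ and $(1+\beta)\tau\le1$. ∎

The next lemma is the smoothing property of the numerical solution.

**Lemma 4.3.** *We have $\sum_{n<N}d_n\le C(\mathcal E+\Theta_\gamma(\tau))$.*

*Proof.* Since $F_n-H\Delta_n=RF_n$, relation (4.2) implies
$$z_{n+1}=Rz_n-HR\,y_n+k_n,$$
where
$$y_n=(I+H)^{1/2}\zeta_n,\qquad k_n=\tau R^{1/2}\big(f(t_{n+1},Y_{n+1})-f(t_n,Y_n)\big).$$
Here $\|y_n\|\le qd_n+C\rho_n$ and $\|k_n\|\le C\rho_n$.

We solve this recursion in an eigenbasis of $H$. Components with eigenvalue zero do not contribute to $d_n$. For an eigenvalue $x>0$, put $s=1+x$ and $c_i=xs^{-i}$, $i\ge1$. The corresponding components satisfy
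$$\omega z_n=\omega s^{-n}z_0-\omega\sum_{j<n}c_{n-j}y_j+\frac{\omega s}x\sum_{j<n}c_{n-j}k_j. \tag{4.4}$$
The $c_i$ form a geometric distribution, and
$$\sum_ic_i=1,\qquad \sum_ii^2c_i\le2(s/x)^2,\qquad \omega s/x\le2/a. \tag{4.5}$$

Fix an integer $n_0\ge1$ with $q(1+3/(an_0))<1$. Let
$$\alpha=3-2\gamma\in[0,2],\qquad \kappa=\sum_{n<N}(n+n_0)^{-\alpha},\qquad w_n=\min\{\kappa(n+n_0)^\alpha,N\}.$$
Then $\sum_{n<N}w_n^{-1}\le2$ and $w_{j+i}\le(1+i/n_0)^2w_j$. For a sequence $u_n$ write $|u|_w^2=\sum_{n<N}w_n\|u_n\|^2$. We estimate the three terms of (4.4) in this norm.

*Second term.* By Jensen's inequality and (4.5),
$$\sum_{n<N}w_n\omega^2\Big|\sum_{j<n}c_{n-j}y_j\Big|^2\le\omega^2\sum_ic_i\Big(1+\frac i{n_0}\Big)^2\sum_{j<N}w_j|y_j|^2\le\Big(1+\frac3{an_0}\Big)^2\sum_{j<N}w_j|y_j|^2 .$$
We sum over the eigenbasis. By $w_n\le N$ and Lemma 4.2, $|y|_w\le q|d|_w+C\mathcal E$.

*Third term.* Here we use $w_n\le N$, Jensen's inequality without weights, (4.5) and Lemma 4.2. The resulting bound is $C\mathcal E$.

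*First term.* We claim that
$$\omega(x)^2\sum_{n<N}(n+n_0)^\alpha s^{-2n-1}\le C(\tau+x)^{1-\alpha}. \tag{4.6}$$
By (4.5) and $\alpha\le2$, the sum is at most $Cx^{-1}(s/x)^\alpha$. This proves (4.6) for $x\ge1$. It also proves it for $\tau\le x\le1$, because $\omega\le x/a$. For $x\le\tau$, the left-hand side is at most $C\tau^2N^{1+\alpha}\le C\tau^{1-\alpha}$.

Now $z_0=\tau R^{1/2}(AY_0+f(0,Y_0))$, $\tau+H=\tau(I-A)$ and $1-\alpha=2\gamma-2$. Hence (4.6) and (4.1) bound the squared norm of the first term by $C\kappa\tau^{2\gamma}$. For $\gamma<1$, $\gamma=1$ and $\gamma>1$, the number $\kappa$ is at most $C$, $1+\log N$ and $CN^{2\gamma-2}$, respectively. In each case $\kappa\tau^{2\gamma}\le C\Theta_\gamma(\tau)^2$.

Combining the three bounds, we have
$$|d|_w\le q\Big(1+\frac3{an_0}\Big)|d|_w+C(\mathcal E+\Theta_\gamma(\tau)).$$
We absorb the first term on the right. The Cauchy–Schwarz inequality then gives $\sum_{n<N}d_n\le\sqrt2\,|d|_w$, which proves the lemma. ∎

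Our main result follows.

**Theorem 4.1.** *Let Assumption 2.1 and condition (4.1) hold, let $t_N\le T$, and let Assumption 2.2 hold for $n<N$. If $(1+\beta)\tau\le c_0$, then the BUG integrator satisfies*
$$\|Y_N-X(t_N)\|\le C\big(\|Y_0-X_0\|+\varepsilon+N\vartheta+\beta\tau+\Theta_\gamma(\tau)\big).$$
*Here $c_0$ depends only on $\ell$, and $C$ only on $\ell,T,\gamma,\Gamma$. Both are independent of $A_1$, $A_2$, the dimensions and all singular values.*

*Proof.* The exact flow over one step has Lipschitz constant $\mathrm e^{\ell\tau}$. Hence (4.3) yields
$$\|Y_N-X(t_N)\|\le\mathrm e^{\ell T}\Big(\|Y_0-X_0\|+C\sum_{n<N}(d_n+\rho_n)\Big).$$
Lemma 4.2 gives $\sum_{n<N}\rho_n\le C\mathcal E$, and Lemma 4.3 bounds the remaining sum. ∎

**Corollary 4.1.** *Let Assumption 2.1 and (4.1) hold, and let $Y_n$ have rank $r_n\le r\le\frac12\min\{m_1,m_2\}$. Suppose that the normal component of $f(t_n,Z)$ has norm at most $\varepsilon$ for all $Z$ of rank $r_n$ with $\|Z-X(t_n)\|<2\delta$. Then, for $r\tau$ sufficiently small and $t_n\le T$,*
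$$\|Y_n-X(t_n)\|\le C\big(\|Y_0-X_0\|+\varepsilon+n\vartheta+r\tau+\Theta_\gamma(\tau)\big)$$
*as long as the right-hand side does not exceed $\delta$. The constant and the bound on $r\tau$ now also depend on $\delta$.*

*Proof.* We use induction on $n$. If all previous errors are at most $\delta$, Lemma 2.1 provides Assumption 2.2 for the previous steps, with $\beta\le Cr$ and with $3\varepsilon$ in place of $\varepsilon$. Theorem 4.1 then applies. ∎

**Remark 4.1.** If $Y_0$ is a truncated singular value decomposition of $X_0$, then $Y_0=PX_0=QX_0$. For $\gamma\le1$ this gives $\|(I-A)^\gamma Y_0\|\le2\|(I-A)^\gamma X_0\|$, so (4.1) follows from a bound on $X_0$. In contrast to the nonstiff bound of [4], Corollary 4.1 contains the rank, through the term $r\tau$. We do not know whether this factor, or the logarithm at $\gamma=1$, is necessary.

## 5. Examples

**Example 5.1.** Consider $\partial_tu=\partial_{xx}u+\partial_{yy}u+\phi(t,x,y,u)$ on the unit square with homogeneous Dirichlet conditions. Let $\phi$ be bounded, and uniformly Lipschitz continuous in $(t,u)$. The Allen–Cahn equation is of this form after a cutoff of the nonlinearity. Central differences lead to (1.1). If the unknowns are scaled so that $\|\cdot\|$ is the discrete $L^2$ norm, then $\ell$ is independent of the mesh.

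Under Assumption 2.2, the time error is $O(\tau^{1/2})$ for data bounded in the discrete $H_0^1$ norm. It is $O(\tau(1+|\log\tau|)^{1/2})$ for data bounded in the discrete $H^2\cap H_0^1$ norm. Both bounds are uniform in the mesh, and $\phi$ need not vanish on the boundary.

**Example 5.2 (the order $\gamma$ is sharp).** Let $\frac12\le\gamma\le1$, $f=0$, $A_2=0$, $\vartheta=0$, and
$$A_1=-\tau^{-1}\operatorname{diag}(0,1,\Lambda),\qquad Y_0=X_0=\tau^\gamma ye_1^\top,\qquad y=(1,\mathrm e,1)^\top .$$
Assumption 2.2 holds with $\beta=\varepsilon=0$. The K-step gives $\mathcal U=\operatorname{span}\{y,w\}$ with $w=(1,1,\mathrm e^{-\Lambda})^\top$.

Consider the compression of $\operatorname{diag}(0,1,\Lambda)$ to $\mathcal U$, in an orthonormal basis whose first vector is $w/\|w\|$. As $\Lambda\to\infty$, its first diagonal entry tends to $\frac12$, its off-diagonal entries stay bounded, and its second diagonal entry tends to infinity. Consequently
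$$\tau^{-\gamma}(Y_1)_{11}\to\mathrm e^{-1/2}\,\frac{1+\mathrm e}2=\cosh\tfrac12>1.12 .$$
Fix $\Lambda$, independently of $\tau$, such that $(Y_1)_{11}-(Y_0)_{11}\ge\tau^\gamma/10$.

The exact flow conserves the $(1,1)$ entry. For every $n$, the entry $(Y_n)_{11}$ differs by at least $\tau^\gamma/20$ from $(Y_0)_{11}$ or from $(Y_1)_{11}$. So the error is at least $\tau^\gamma/20$, either after $n$ steps from $Y_0$ or after $n-1$ steps from $Y_1$. Since $\|Y_1\|\le\|Y_0\|$, both initial values satisfy (4.1) with $\Gamma$ independent of $\tau$. The exponent $\gamma$ thus cannot be improved, even at a fixed positive time.

**Example 5.3 (no uniform convergence for $\gamma<\frac12$).** Fix $0<\gamma<\frac12$, $\tau>0$, $\varepsilon>0$ and $\vartheta\ge0$. Let
$$A_1=A_2=-\operatorname{diag}(0,\Lambda,0),\qquad f=\frac\varepsilon{\sqrt2}\,(e_3e_1^\top+e_1e_3^\top),$$
$$Y_0=X_0=uu^\top,\qquad u=\frac{e_1+\Lambda^{-\gamma}e_2}{\sqrt{1+\Lambda^{-2\gamma}}} .$$
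Assumption 2.2 holds with $\beta=0$, and $\|(I-A)^\gamma Y_0\|$ is bounded uniformly for $\Lambda\ge1$. The Rayleigh quotient $\mu=-u^\top A_1u$ grows like $\Lambda^{1-2\gamma}$. The K-step gives $Y_K=Ku^\top$ with
$$K=\mathrm e^{-\tau\mu}\mathrm e^{\tau A_1}u+\frac{\varepsilon u_1}{\sqrt2}\,\frac{1-\mathrm e^{-\tau\mu}}\mu\,e_3 .$$
Hence $\mathcal U=\mathcal V=\operatorname{span}\{u,e_3+\xi\}$, where $\|\xi\|=O(\mu\mathrm e^{-\tau\mu})$. In particular, $\Lambda\|\xi\|\to0$ as $\Lambda\to\infty$.

In an orthonormal basis with first vector $u$, the compression of $-A_1$ to $\mathcal U$ is therefore $\operatorname{diag}(\mu,0)+o(1)$. The S-step damps $Y_0$ to $o(1)$, and so $\|Y_1\|\le\tau\varepsilon+o(1)$. Each further step increases the norm by at most $\tau\varepsilon$. On the other hand, $X(t)_{11}=u_1^2\to1$. Thus
$$\liminf_{\Lambda\to\infty}\|Y_n-X(t_n)\|\ge1-\varepsilon T,\qquad \tau\le t_n\le T,$$
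however small $\tau$, $\varepsilon$ and $\vartheta$ are. The restriction $\gamma\ge\frac12$ in Theorem 4.1 is necessary.

## 6. Application: implicit substeps

For stiff problems the substeps are often carried out with the implicit Euler method, as in [1]. We now replace (2.1) by
$$Z=Y_n+\tau\Pi_{\mathcal W}\big(AZ+f(t_{n+1},Z)\big), \tag{6.1}$$
or by its linearly implicit version with $f(t_n,Y_n)$. For $\tau\ell\le\frac12$, equation (6.1) has a unique solution. In the notation of Section 3, it is
$$Z=Y+G_{\mathcal W}\Delta+p,\qquad \|p\|_e\le\|h\|, \tag{6.2}$$
where $h=\tau f(t_{n+1},Z)-g$, or $h=0$ in the linearly implicit case. Since $\|Z-Y\|\le\|z\|+\|h\|$, we have $\|h\|\le C\tau(\tau+\|z\|)$ as before.

The updated bases no longer reproduce the homogeneous part exactly, so Lemma 3.2 must be replaced. We combine the K-step and the L-step in the manner of the sparse grid combination technique [7] and of the parallel integrator [5].

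**Lemma 6.1.** *There are absolute constants $q_1<1$, $a\in(0,1]$ and $C$ such that the space $\mathcal S$ produced by the substeps (6.2) satisfies*
$$\|\Delta-G_{\mathcal S}\Delta\|_e\le q_1d+C(\rho+b^2\|Y\|).$$

*Proof.* Let $G_K,G_L,G_0$ be the $\|\cdot\|_e$-orthogonal projections onto $\operatorname{ran}Q$, $\operatorname{ran}P$ and $\operatorname{ran}PQ$. The operator
$$\mathcal C=(I-G_K)-(G_L-G_0)$$
is a difference of two orthogonal projections, and thus a contraction in $\|\cdot\|_e$. It vanishes on $\operatorname{ran}PQ$. Since $Y,Y_K,Y_L\in\mathcal S$, formula (6.2) gives $\|\Delta-G_{\mathcal S}\Delta\|_e\le\|\mathcal C\Delta\|_e+2\rho$.

*Step 1: one-directional bounds.* Let $Z\in\operatorname{ran}Q$. We compare $RZ$ with $(I+L)^{-1}Z\in\operatorname{ran}Q$. We also compare $G_LRZ=(I+L_P+M)^{-1}PZ$ with $(I+L_P)^{-1}PZ\in\operatorname{ran}PQ$. This gives
$$\|(I-G_K)RZ\|_e\le\|(I+L)^{-1}\nu(M)Z\|,\qquad \|(G_L-G_0)RZ\|_e\le\|(I+L_P)^{-1}\nu(M)PZ\|. \tag{6.3}$$
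By (2.4), it follows that
$$\|\mathcal CRZ\|_e\le2\|(I+L)^{-1/2}\nu(M)Z\|. \tag{6.4}$$
The same bounds hold with the directions interchanged. With (3.3) we get $\|\mathcal CRg\|_e\le C\rho$. It remains to estimate $\mathfrak a(Y)$, where
$$\mathfrak a(Z)=\|\mathcal CRHZ\|_e^2=\|\mathcal CRZ\|_e^2,\qquad Z\in\operatorname{ran}PQ .$$

*Step 2: a strict inequality.* Let $D_1=P\nu(L)^2P$ and $D_2=Q\nu(M)^2Q$. These operators commute. As quadratic forms on $\operatorname{ran}PQ$,
$$\mathfrak a\le16D_1D_2,\qquad \mathfrak a\le4D_1,\qquad \mathfrak a\le D_2+D_1(I+D_2)^{-1}. \tag{6.5}$$
The first bound is (6.4) applied to $LZ$, together with its counterpart for $MZ$. The second is the counterpart of (6.4) applied to $Z$. For the third, we use
$$\mathfrak a(Z)\le\|(I-G_0)RZ\|_e^2=\|(I-G_K)RZ\|_e^2+\|(G_K-G_0)RZ\|_e^2 .$$
We then apply (6.3), its counterpart, and $(I+M_Q)^{-2}\le(I+M_Q)^{-1}\le(I+D_2)^{-1}$. The last inequality holds because $D_2\le M_Q$.

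Split $Z$ into the spectral parts with $D_2\le1$ and $D_2>1$. The first two bounds in (6.5) then give
$$\mathfrak a\le20D_1\min\{1,D_2\}\le40D_1D_2(I+D_2)^{-1}.$$
Adding $1/40$ of this inequality to the third bound, we obtain
$$\mathfrak a\le q_0^2(D_1+D_2),\qquad q_0^2=40/41 .$$

*Step 3: the low frequencies.* Fix $\eta\in(0,1)$ with $q_1:=(1+\eta)^3q_0<1$, and put $\kappa=\eta^2/10$ and $a=\eta\sqrt\kappa$. Define
$$J_1=(I+L)^{-1/2}(L-B_1)P,\qquad J_2=(I+M)^{-1/2}(M-B_2)Q,$$
$$\widehat D_i=(1+\eta)J_i^*J_i+(1+1/\eta)b^2 .$$
The operators $\widehat D_1,\widehat D_2$ commute, and $D_i\le\widehat D_i$. With $\widehat D=\widehat D_1+\widehat D_2$, we thus have $\mathfrak a\le q_0^2\widehat D$ and $\mathfrak a\le4\widehat D^2$. Splitting at $\widehat D=\eta/5$ yields
$$\begin{aligned}\mathfrak a&\le(1+\eta)q_0^2\,\widehat D\,\mathbf 1_{\widehat D>\eta/5}+4(1+1/\eta)\,\widehat D^2\,\mathbf 1_{\widehat D\le\eta/5}\\&\le(1+\eta)^2q_0^2\,\frac{\widehat D^2}{2\kappa+\widehat D}\le(1+\eta)^2q_0^2\sum_{i=1}^2\frac{\widehat D_i^2}{\kappa+\widehat D_i}.\end{aligned} \tag{6.6}$$

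Split $J_1Y=y'+y''$ into the spectral parts with $\lambda\le a$ and $\lambda>a$. We have
$$\|(\kappa+\widehat D_1)^{-1/2}J_1^*\|\le1,\qquad \|J_1^*y'\|\le a\|\omega(L)J_1Y\|+b\|J_1Y\|,\qquad b\|J_1Y\|\le\rho+b^2\|Y\| .$$
Since $a/\sqrt\kappa=\eta$, it follows that
$$\|(\kappa+\widehat D_1)^{-1/2}\widehat D_1Y\|\le(1+\eta)^2\|\omega(L)J_1Y\|+C(\rho+b^2\|Y\|). \tag{6.7}$$

Finally, for $x>0$,
$$(L-B_1)Y=\frac\lambda x\,(g_2+g_3-F)-\frac\mu x\,g_1 .$$
We use the inequalities
$$\omega(\lambda)\le C\nu(\lambda),\qquad \omega(\lambda)\frac\mu x\le C\nu(\mu),\qquad \frac{\lambda^2}{x^2(1+\lambda)}\le\frac\lambda{x(1+x)} .$$
Together with (3.3), they give
$$\|\omega(L)J_1Y\|\le\|(\lambda/x)^{1/2}\omega(H)z\|+C\rho .$$
The estimate for $J_2$ has $\mu/x$ in place of $\lambda/x$, and these two weights add up to one. Hence (6.6) and (6.7) imply $\mathfrak a(Y)^{1/2}\le q_1d+C(\rho+b^2\|Y\|)$. ∎

**Theorem 6.1.** *Under the hypotheses of Theorem 4.1, the BUG integrator with implicit or linearly implicit Euler substeps satisfies*
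$$\|Y_N-X(t_N)\|\le C\big(\|Y_0-X_0\|+\varepsilon+N\vartheta+(1+\beta)^2\tau+\Theta_\gamma(\tau)\big),$$
*where $C$ depends only on $\ell,T,\gamma,\Gamma$.*

*Proof.* Each step increases the norm by at most $\tau\ell$, so $\|Y_n\|\le\Gamma+T\ell$. Replace $\varepsilon$ by $\varepsilon+(\Gamma+T\ell)\beta^2\tau$. Then $b^2\|Y_n\|\le\rho_n$.

By (6.2) and Lemma 6.1, Lemma 3.3 applies with $w=0$. This gives (4.2) with $q=(1+q_1)/2$ and with the value of $a$ from Lemma 6.1. The bound (4.3) follows as in Lemma 4.1. Lemmas 4.2 and 4.3 and the proof of Theorem 4.1 now apply without change. ∎
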